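\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ra{\rightarrow}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\lum{{\cal L}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vfill
\begin{center}
{\large \bf A NULL TEST FOR PARITY VIOLATION IN THE\\
ELECTROWEAK SYMMETRY BREAKING SECTOR\\
WITH UNPOLARIZED BEAMS}
\end{center}
\vfill
\begin{abstract}

We show that the parity violating, $CP$ conserving coupling $g_5^Z$ can be
isolated in $e^+e^-\ra W^+W^-$ without beam polarization or jet flavor
tagging. At tree level, a combination of two azimuthal moments of
semileptonic $W$ pairs vanishes at every scattering angle for any parity
conserving three gauge boson vertex, on or off shell. On shell it is exactly
linear in the real part of the left-handed coupling $g_5^L$, and exactly
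independent of the other 27 real parameters of the vertices. The zero
survives QCD corrections to all orders. We then construct a second statistic
with the same exact selectivity, whose statistical error at the standard
model point and at large luminosity is that of the optimal observables in a
28-parameter analysis. It has neither the bias of the linear version of that
method nor the multiple solutions of the non-linear version.

\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

The discovery of the Higgs boson has left open the question of whether the
sector that breaks electroweak symmetry is weakly coupled, and whether it has
a custodial $SU(2)$ symmetry. The anomalous $WWZ$ coupling $g_5^Z$ bears on
both points. It breaks the custodial symmetry, and it appears at
next-to-leading order when the gauge symmetry is realized non-linearly
\cite{appel}, but only at dimension eight when it is realized linearly
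\cite{brivio}. The direct and indirect limits from LEP are of order $0.1$
\cite{lep,dvlep}.

Dawson and Valencia \cite{dv} proposed to single out this coupling through
the forward-backward asymmetry in $e^-_Re^+_L\ra W^+W^-$. This is a null
test: the asymmetry is zero at tree level whatever the values of the parity
conserving couplings. As they stressed, it needs an almost purely
right-handed beam, because neutrino exchange gives left-handed electrons a
far larger asymmetry. It is of no use at an unpolarized collider.

The most powerful later approach is that of optimal observables
\cite{soni,dn1}. Diehl, Nachtmann and Nagel \cite{dnn} applied it to all 28
real parameters of the $WW\gamma$ and $WWZ$ vertices, with and without
polarization. It attains the smallest possible statistical error for large
samples, but it separates the couplings only to first order. Diehl and
Nachtmann \cite{dn2} showed that the linear estimates are biased by terms
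quadratic in the couplings. They removed the bias for large samples by
solving a system of quadratic equations, which in general has several
solutions. They also observed that normalized mean values cannot separate the
couplings exactly, since the total rate depends on all of them. Recent
analyses of polarization and spin correlation asymmetries
\cite{rahaman,subba} likewise extract the couplings from a fit.

In this paper we obtain an exact separation of $g_5$, for any beam that
contains left-handed electrons. We use sums over events that are not divided
by the total rate. Our first result is a relation between two azimuthal
moments, similar in spirit to the Lam-Tung relation \cite{lt}, that is broken
by $g_5$. Testing it requires no knowledge of the polarization, the
luminosity, the couplings of the electron, or the parity conserving form
factors. Our second result is that exactness need not cost any precision: the
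optimal observable for $g_5^L$ can be corrected so that the other couplings
drop out at any luminosity, without changing its leading variance.

Both results rest on interference with the two helicity amplitudes that only
neutrino exchange can produce. It is well known that this interference shows
up in azimuthal correlations and amplifies anomalous couplings
\cite{hagi,zep,yellow}, and a similar idea is used at hadron colliders
\cite{resur}. The full joint decay distribution is also known \cite{hagi}. To
our knowledge, the relation and the corrected statistic are new. Throughout,
``exact'' means to all orders in the anomalous couplings, for the doubly
resonant diagrams at electroweak tree level with massless leptons.

Section 2 fixes the couplings and examines the forward-backward asymmetry. We
derive the relation in Section 3 and its statistical reach in Section 4. In
Section 5 we construct the statistic of optimal precision, and in Section 6
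we conclude.

\section{$P$ violating couplings and the forward-backward asymmetry}

With $\Sigma$ the matrix of would-be Goldstone bosons, the operator of
interest and the coupling it generates are \cite{dv}:
\beq
{\cal L}_5={\hat\alpha g v^2\over\Lambda^2}\epsilon^{\alpha\beta\mu\nu}
{\rm Tr}(\tau_3\Sigma^\dagger D_\mu\Sigma)\,
{\rm Tr}(W_{\alpha\beta}D_\nu\Sigma\,\Sigma^\dagger),\qquad
g_5^Z={\hat\alpha g^2v^2\over c_W^2\Lambda^2},
\label{op}
\eeq
where $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$. For $\Lambda=1$~TeV,
Ref.~\cite{dv} estimates $g_5^Z\sim10^{-2}$ without a custodial symmetry and
$g_5^Z\sim10^{-4}$ with an approximate one.

We allow all the couplings
$g_1,\kappa,\lambda,g_4,g_5,\tilde\kappa,\tilde\lambda$ of Ref.~\cite{hagi},
for both the photon and the $Z$, to take arbitrary complex values. Electrons
of definite chirality see the combinations \cite{dnn}:
\beq
g_5^L=4s_W^2g_5^\gamma+(2-4s_W^2)\xi g_5^Z,\qquad
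g_5^R=4s_W^2(g_5^\gamma-\xi g_5^Z),
\label{lr}
\eeq
with $\xi=s/(s-m_Z^2)$, and similarly for the others. Eq.~\ref{op} gives
$g_5^\gamma=0$, and therefore $g_5^L\approx1.08\,\xi g_5^Z$.

Let $\theta$ be the angle between the $e^-$ and the $W^-$. We write
$c=\cos\theta$, $\gamma=\sqrt s/2m_W$, $\beta^2=1-\gamma^{-2}$ and
$D=1+\beta^2-2\beta c=-4t/s$. The coupling $g_5$ enters only when one $W$ is
longitudinal and the other is transverse. For left-handed electrons the
corresponding reduced helicity amplitudes are (Ref.~\cite{hagi}, and Table~1
of Ref.~\cite{dnn}):
\begin{align}
{\cal M}_{0,\pm}&=-{\beta\gamma\over4s_W^2}
\biggl[f_3^L+ig_4^L\mp\Bigl(\beta g_5^L-{if_6^L\over\beta}\Bigr)\biggr]
+{1\over s_W^2\beta}\biggl(\gamma-{1\mp\beta\over\gamma D}\biggr),
\nonumber\\
{\cal M}_{\mp,0}&=-{\beta\gamma\over4s_W^2}
\biggl[f_3^L-ig_4^L\mp\Bigl(\beta g_5^L+{if_6^L\over\beta}\Bigr)\biggr]
+{1\over s_W^2\beta}\biggl(\gamma-{1\mp\beta\over\gamma D}\biggr),
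\label{hel}
\end{align}
where $f_3=g_1+\kappa+\lambda$ and $f_6=\tilde\kappa-\tilde\lambda$. These
expressions fix our sign convention for $g_5$. For right-handed electrons one
replaces $L$ by $R$ and drops the last term, which is due to neutrino
exchange. The two initial states have weights $f_L$ and $f_R$, both equal to
$1/4$ for unpolarized beams.

The forward-backward asymmetry has two limitations. First, Eq.~\ref{hel}
gives for right-handed electrons:
\beq
\sigma_F-\sigma_B\;\propto\;
\beta^2\,\re(f_3^Rg_5^{R*})-\re(g_4^Rf_6^{R*}).
\eeq
The size of the signal depends on $f_3^R$, and two $CP$ violating couplings
can imitate it. Second, at high energy this signal is
$2\pi\alpha^2g_5^Z/(s\,c_W^2)$, whereas the forward peak for left-handed
electrons gives $2\pi\alpha^2\log(s/m_W^2)/(s\,s_W^4)$ to leading logarithmic
accuracy. An error of $10^{-3}$ in $f_L/f_R$ thus simulates a coupling
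$g_5^Z$ of a few times $10^{-2}$.

\section{Azimuthal asymmetry in $e^+e^-\ra W^+W^-\ra\ell\nu q\bar q'$}

We begin with the amplitudes for arbitrary invariant masses $m_1$ of the
$W^-$ and $m_2$ of the $W^+$. In the center of mass frame we take their
momenta to be $k_1=(E_1,0,0,k)$ and $k_2=(E_2,0,0,-k)$, and the electron
direction to be $(\sin\theta,0,\cos\theta)$. We expand the two decay
currents, $a$ and $b$, in the same transverse vectors
$e_\pm=(0,1,\pm i,0)/\sqrt2$, and in
\beq
e_L=(k,0,0,E_1)/m_1\quad\hbox{for }a,\qquad
e_L=(-k,0,0,E_2)/m_2\quad\hbox{for }b.
\eeq
The full amplitude is then $M=\sum T_{ij}a_ib_j$, with $i,j=+,-,L$. Since the
labels refer to a common axis, the states $++$ and $--$ have $|J_z|=2$.

Neutrino exchange contributes $\nu N_{ij}$ to the left-handed amplitude. In
the standard model $\nu=g^2\sqrt s/2t$, but we will treat $\nu$ as arbitrary.
In two-component notation, with $q$ the momentum of the neutrino:
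\beq
N=\chi_+^\dagger(b^0+\vec b\cdot\vec\sigma)(q^0-\vec q\cdot\vec\sigma)
(a^0+\vec a\cdot\vec\sigma)\chi_- .
\eeq
Here $\chi_+=(C,S)^T$ and $\chi_-=(-S,C)^T$, with $C=\cos(\theta/2)$ and
$S=\sin(\theta/2)$, and
\beq
q^0-\vec q\cdot\vec\sigma=
\begin{pmatrix}\sqrt s\,S^2-E_1+k&-\sqrt s\,SC\\
-\sqrt s\,SC&\sqrt s\,C^2-E_1-k\end{pmatrix}.
\eeq
The transverse components of the electron current are
$j_\pm=\chi_+^\dagger\,\vec e_\pm\cdot\vec\sigma\,\chi_-=(c\pm1)/\sqrt2$.
Multiplying the matrices, and using $E_1+E_2=\sqrt s$, we find:
\begin{align}
N_{\pm\pm}&=-j_\pm\sqrt{s/2}\,\sin\theta,\nonumber\\
N_{L\pm}&=j_\pm\bigl[\sqrt s\,(k-E_1c)/m_1\pm m_1\bigr],\nonumber\\
N_{\pm L}&=j_\pm\bigl[\sqrt s\,(k-E_2c)/m_2\pm m_2\bigr].
\label{nu}
\end{align}

A three gauge boson vertex depends only on $k_1$ and $k_2$, so it is
invariant under rotations about the $z$ axis. It is also linear in the
electron current. It therefore cannot produce the states $\pm\pm$, and it
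contributes to $L\pm$ and $\pm L$ in proportion to $j_\pm$. If it conserves
parity, it is also invariant under $y\ra-y$. This reflection interchanges
$e_+$ and $e_-$, so the coefficients of $j_+$ and $j_-$ are then equal. For
the most general vertex we can thus write:
\begin{align}
T_{\pm\pm}&=-\nu j_\pm\sqrt{s/2}\,\sin\theta,\nonumber\\
T_{L\pm}&=j_\pm\bigl[A_1\pm(\nu m_1+\delta_1)\bigr],\nonumber\\
T_{\pm L}&=j_\pm\bigl[A_2\pm(\nu m_2+\delta_2)\bigr],
\label{gen}
\end{align}
where $A_{1,2}$ are unrestricted, and $\delta_{1,2}$ come only from parity
violation in the vertex. For right-handed electrons $T_{\pm\pm}=0$. On shell,
a comparison of the neutrino terms in Eqs.~\ref{hel} and \ref{nu} shows that
$T_{L\pm}=-e^2j_\pm{\cal M}_{0,\pm}$ and
$T_{\pm L}=-e^2j_\pm{\cal M}_{\mp,0}$. Hence:
\beq
\delta_1=-{g^2\gamma\over4}(\beta^2g_5^L-if_6^L),\qquad
\delta_2=-{g^2\gamma\over4}(\beta^2g_5^L+if_6^L).
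\label{delta}
\eeq

We next include the decays. We carry the axes $x,y,z$ to each $W$ rest frame
by a boost along $z$. Let $(\theta_\ell,\phi_\ell)$ be the direction of the
$\ell^-$ in a $W^-$ decay, or the direction opposite to the $\ell^+$ in a
$W^+$ decay. Let $(\theta_q,\phi_q)$ be the direction of the quark from the
other $W$. Suppose first that the $W^-$ decays to leptons. The $V-A$ current
has the components:
\beq
a_\pm={\cos\theta_\ell\pm1\over2}\,e^{\mp i\phi_\ell},\qquad
a_L=-{\sin\theta_\ell\over\sqrt2},
\label{dec}
\eeq
and $b_j$ is the same function of $(\theta_q,\phi_q)$. We denote by
$\langle\cdots\rangle$ the integral with measure $3\,d\Omega/4\pi$ for each
decay, so that $\langle a_ia_{i'}^*\rangle=\delta_{ii'}$. Defining
$z_\ell=\sin\theta_\ell\,e^{i\phi_\ell}$ and $z_q=\sin\theta_q\,e^{i\phi_q}$,
the only non-zero moments of $z_\ell$, $z_\ell^2$ and $z_q^2$ are:
\beq
\langle z_\ell\,a_La_-^*\rangle=-\langle z_\ell\,a_+a_L^*\rangle
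={1\over\sqrt2},\qquad
\langle z_\ell^2\,a_+a_-^*\rangle=\langle z_q^2\,b_+b_-^*\rangle=-{2\over5}.
\label{mom}
\eeq
It follows that:
\begin{align}
\langle z_\ell z_q^2|M|^2\rangle&={\sqrt2\over5}
\bigl(T_{++}T_{L-}^*-T_{L+}T_{--}^*\bigr),\nonumber\\
\langle z_\ell^2z_q^2|M|^2\rangle&={4\over25}\,T_{++}T_{--}^* .
\end{align}
Every term contains an amplitude with $|J_z|=2$. Right-handed electrons
therefore do not contribute, and neither does any product of two $s$-channel
amplitudes. We now insert Eq.~\ref{gen} and use $j_+j_-=-\sin^2\theta/2$. The
unknown $A_1$ appears only in the imaginary combination
$\nu^*A_1-\nu A_1^*$, so that:
\begin{align}
\re\langle z_\ell z_q^2|M|^2\rangle&=-{\sqrt s\over5}\sin^3\theta\,
\bigl[m_1|\nu|^2+\re(\nu^*\delta_1)\bigr],\nonumber\\
\re\langle z_\ell^2z_q^2|M|^2\rangle&=-{s\over25}\sin^4\theta\,|\nu|^2 .
\label{x34}
\end{align}
By the symmetry of Eq.~\ref{gen}, the same holds with $1\ra2$ when the $W^+$
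decays to leptons.

The second moment measures precisely the parity violation that neutrino
exchange introduces in the first. To cancel it, we give each event the
weight:
\beq
\boxed{\;{\cal O}=\sin^2\theta_q\biggl[{5m_{\ell\nu}\over\sqrt s}
\sin^2\theta_\ell\cos(2\phi_\ell+2\phi_q)
-\sin\theta\sin\theta_\ell\cos(\phi_\ell+2\phi_q)\biggr]\;}
\label{obs}
\eeq
where $m_{\ell\nu}$ is the mass of the lepton pair. This weight is unchanged
by $(\theta_q,\phi_q)\ra(\pi-\theta_q,\phi_q+\pi)$, so either jet may be
used. From Eq.~\ref{x34}:
\beq
\langle{\cal O}|M|^2\rangle={\sqrt s\over5}\sin^4\theta\,
\re(\nu^*\delta_i),
\label{null}
\eeq
with $i=1$ for $\ell^-$ events and $i=2$ for $\ell^+$ events. {\it For any
parity conserving vertex, the mean of ${\cal O}$ vanishes at every value of
$s$, $\theta$, $m_1$ and $m_2$.}

On shell, Eq.~\ref{delta} makes Eq.~\ref{null} proportional to
$\beta^2\re g_5^L\pm\im f_6^L$, and the second term cancels when the two
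lepton charges are added. Including the flux and phase space factor
$\beta/32\pi s$, and the semileptonic branching fraction $B$ of the pair, we
obtain:
\beq
{d\over d\cos\theta}\int{\cal O}\,d\sigma
=Bf_L\,{\pi\alpha^2\over20\,s\,s_W^4}\,
{\gamma\beta^3\sin^4\theta\over1+\beta^2-2\beta\cos\theta}\;\re g_5^L .
\label{main}
\eeq
We have not expanded in any coupling. The other 27 real parameters are absent
from Eq.~\ref{main}, and there is no term quadratic in $g_5^L$. Transverse
beam polarization does not affect the result, since it adds only terms that
vanish on integration over the azimuth about the beam.

The zero in Eq.~\ref{null} holds well beyond the 28-parameter model, because
$\nu$ and $A_{1,2}$ could be any complex functions of $s,t,m_1,m_2$. Shifts
of the chiral $Zee$ couplings, or a $Z'$ with parity conserving couplings to
$W$ pairs, alter only $A_{1,2}$ in Eq.~\ref{gen}. A shift of the left-handed
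$We\nu$ coupling, or mixing with heavy neutrinos, alters only $\nu$ and
$A_{1,2}$. Cuts and efficiencies that depend on $s,t,m_1,m_2$ cannot generate
a signal. Nor can a spread in the collision energy, as long as $s$ and the
angles refer to the rest frame of the $W$ pair.

QCD corrections cannot generate a signal either. Let $\hat q$ be an axis,
such as the thrust axis, defined covariantly under rotations in the rest
frame of the hadrons. Summed over hadronic states at fixed $\hat q$, the
decay tensor must have the form
$h_0\delta_{kl}+ih_1\epsilon_{klm}\hat q_m+h_2\hat q_k\hat q_l$. Its moment
with $z_q^2$ has only a $+-$ component. All of QCD, including hadronization,
thus changes only the number $\langle z_q^2b_+b_-^*\rangle$ in Eq.~\ref{mom}.
This number is a common factor of the two terms in ${\cal O}$, so it rescales
Eq.~\ref{null} and leaves the zero in place.

\section{Sensitivity to $g_5^Z$}

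Since Eq.~\ref{main} holds at each angle, we may multiply ${\cal O}$ by any
function of $\theta$. We choose $D$, which suppresses the forward peak and
makes all the integrands polynomials. With
$\sigma_0=\pi\alpha^2\beta/(2s\,s_W^4)$:
\beq
\int D{\cal O}\,d\sigma={8\over75}\,Bf_L\sigma_0\gamma\beta^2\,\re g_5^L .
\eeq
For an integrated luminosity $\lum$, the sum of $D{\cal O}$ over events has
variance $\lum\int D^2{\cal O}^2d\sigma$. The error on $\re g_5^L$ is then:
\beq
\Delta g_5^L={75\over8\gamma\beta^2f_L}
\biggl({f_LI_L+f_RI_R\over\lum B\sigma_0}\biggr)^{1/2},\qquad
I_{L,R}=\int_{-1}^1dc\,{D^2\over g^4}
\langle{\cal O}^2|M_{L,R}|^2\rangle .
\label{err}
\eeq
We evaluate $I_{L,R}$ in the standard model, where the $T_{ij}$ are real.
Terms in ${\cal O}^2$ proportional to $e^{\pm4i\phi_q}$ integrate to zero,
and Eq.~\ref{dec} gives for the rest:
\beq
\langle{\cal O}^2|M|^2\rangle=\sum_j\omega_j\biggl[
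u_T(T_{+j}^2+T_{-j}^2)+u_LT_{Lj}^2
+{2\sqrt2\over\gamma}\sin\theta\,(T_{+j}-T_{-j})T_{Lj}\biggr],
\eeq
where $\omega_\pm=8/35$, $\omega_L=12/35$, and
\beq
u_T={20\over7\gamma^2}+{3\over5}\sin^2\theta,\qquad
u_L={30\over7\gamma^2}+{4\over5}\sin^2\theta .
\eeq
In our basis, and in units of $g^2/D$, the left-handed standard model
amplitudes \cite{hagi,dnn} are:
\begin{align}
T_{\pm\pm}&=(c\pm1)\sin\theta,&
T_{L\pm}=T_{\pm L}&={(c\pm1)(p\mp1)\over\sqrt2\,\gamma},\nonumber\\
T_{\pm\mp}&={p\sin\theta\over2\gamma^2},&
T_{LL}&=-r\sin\theta,
\label{sm}
\end{align}
with $\beta p=1-\gamma^2(1-\beta^2g_1^L/2)D$ and
$r=p-\beta+\beta g_1^LD/4$. For right-handed electrons $T_{\pm\pm}=0$, the
factor $(c\pm1)(p\mp1)$ becomes $(c\mp1)p$, and
$p=\beta\gamma^2g_1^RD/2$, $r=p\,[1+1/(2\gamma^2)]$. The values of
$g_1^{L,R}$ follow from Eq.~\ref{lr} with $g_1^\gamma=g_1^Z=1$. At high
energy the integrals become:
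\beq
I_L\ra{2048\over6125}\Bigl(1+{1\over4c_W^4}\Bigr),\qquad
I_R\ra{2048\over6125}\,{s_W^4\over c_W^4}.
\eeq

It is useful to compare Eq.~\ref{err} with a limit that no analysis can
improve on. The Fisher information obeys
$(\partial|M|^2)^2/|M|^2\le4|\partial M|^2$, and Eqs.~\ref{gen} and
\ref{delta} give
$\sum|\partial T_{ij}/\partial g_5^L|^2=g^4\gamma^2\beta^4(1+c^2)/8$. Even
with perfect flavor tagging and all other couplings known, an unbiased
measurement with these events has:
\beq
\Delta g_5^L\ge
\Bigl({4\over3}\,\gamma^2\beta^4f_L\lum B\sigma_0\Bigr)^{-1/2}.
\label{floor}
\eeq
Table~1 evaluates these formulas with $\alpha=1/128$, $s_W^2=0.23$,
$m_W=80.4$~GeV, $m_Z=91.2$~GeV and $B=8/27$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc}
$\sqrt s$ & $I_L$ & $I_R$ & $\Delta g_5^Z$, Eq.~\ref{err} &
Limit, Eq.~\ref{floor}\\ \hline
240 GeV & 2.34 & 0.21 & $1.8\times10^{-2}$ & $1\times10^{-3}$\\
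500 GeV & 0.753 & 0.079 & $6.2\times10^{-3}$ & $6\times10^{-4}$\\
$\infty$ & 0.475 & 0.030 & $4.3\times10^{-3}$ & $6\times10^{-4}$
\end{tabular}
\caption{Statistical errors on $g_5^L$, expressed in terms of $g_5^Z$ for
$g_5^\gamma=0$. We assume unpolarized beams, full acceptance and
$\lum=1~{\rm ab}^{-1}$.}
\end{table}

With $10~{\rm ab}^{-1}$ at 240~GeV the error is $6\times10^{-3}$, below the
size expected without a custodial symmetry. At fixed luminosity it tends to a
constant as $s$ grows, as does Eq.~\ref{floor}. The forward-backward
asymmetry does not have this property. The right-handed cross-section tends
to $\pi\alpha^2/(6s\,c_W^4)$,\footnote{Ref.~\cite{dv} has a factor
$(5+\beta^2)^2$ in $\sigma_{LL}$ where the amplitudes above give
$(3-\beta^2)^2$. The latter agrees with the rate for Goldstone boson pairs at
high energy. We use it here; the change favors the forward-backward
asymmetry.} so a perfectly polarized beam gives
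$(\Delta g_5^Z)^{-2}=24f_R\lum B\pi\alpha^2/s$, and the error grows like
$\sqrt s$. For $f_R=1/2$ this ideal asymmetry is statistically the better of
the two below about 2~TeV. Above that energy ${\cal O}$ is better, even with
unpolarized beams.

\section{Optimal observables without bias}

The weight ${\cal O}$ uses only two moments, and Table~1 suggests that it
discards a good deal of information. We now show that all the precision of
the 28-parameter analysis can be recovered without giving up exactness. We
adopt the setting of Ref.~\cite{dnn}: on-shell $W$'s at fixed $s$ with
$\beta>0$, lowest order decays, both lepton charges, and no flavor tagging.
The nominal beams have $f_L,f_R>0$.

Let $T^0$ be the left-handed standard model amplitude. The anomalous
couplings add $d_{ij}h_{ij}$ to its seven components with $|J_z|\le1$. Here
the $h_{ij}$ are complex constants, $d_{L\pm}=d_{\pm L}=c\pm1$, and
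$d_{ij}=\sin\theta$ for the other three. By Eq.~\ref{delta}, $\re g_5^L$ is a
real-linear function of $h$, which we call $\Gamma(h)$. We multiply the
left-handed rate by a factor $n>0$ that allows for errors in the luminosity
and polarization. The right-handed amplitudes are $d'_{ij}y_{ij}$, where $d'$
is $d$ with $c\pm1$ replaced by $c\mp1$, and $y$ includes their
normalization. The standard model with nominal beams is the point $n=1$,
$h=0$, $y=y_0$, and we choose units such that $y_0^\dagger y_0=1$.

The $W$ pair density matrix $\rho(\theta)$, and hence the observed
distribution $F$, is linear in the four quantities:
\beq
n,\qquad x=nh,\qquad G=nhh^\dagger,\qquad R=yy^\dagger .
\label{lift}
\eeq
We write $F[n,x,G,R]$ for the extension of this linear map to arbitrary real
$n$, complex $x$, and Hermitian $G$ and $R$. By a moment we mean an integral
$\int wF$ with a fixed bounded weight $w$.

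We first show that $n$ and $x$ are moments. The distributions $F[n,x,G,R]$
form a finite dimensional space of bounded functions, so it is enough to show
that $F=0$ implies $n=0$ and $x=0$. The nine functions $a_ia_{i'}^*$ are
linearly independent, and the sum over the two jet assignments removes only
the vector polarization of the hadronic $W$. With both lepton charges, $F=0$
therefore means that at each angle:
\beq
\rho(\theta)=\sum_{k,l}C_{kl}(\theta)\,\hat S_k\otimes\hat S_l ,
\label{vv}
\eeq
where the $\hat S_k$ are the spin-one matrices. Such a matrix does not
connect $+$ with $-$ for either $W$, and it obeys:
\beq
|\rho_{++,LL}|=|\rho_{--,LL}|,\qquad|\rho_{+L,L+}|=|\rho_{L-,-L}| .
\label{vvrel}
\eeq
On the other hand, for any $G$ and $R$:
\beq
\rho_{\pm\pm,ij}=T^0_{\pm\pm}\,(nT^0_{ij}+d_{ij}x_{ij})^* ,
\eeq
where the last term is absent for $ij=++,--$. The vanishing of $\rho_{++,--}$
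gives $n=0$. The other vanishing entries of these two rows then give
$x_{L\pm}=x_{\pm L}=x_{\pm\mp}=0$. Finally, the first relation in
Eq.~\ref{vvrel} becomes $|x_{LL}|(1+c)=|x_{LL}|(1-c)$ for all $c$, so that
$x_{LL}=0$.

We next show that $F[0,0,0,R]=0$ implies $R=0$. In this case the rows
$\pm\pm$ of $\rho$ vanish. This leaves only $\hat S_+\otimes\hat S_-$ and its
adjoint in Eq.~\ref{vv}, with a coefficient proportional to $\rho_{+L,L+}$.
The second relation in Eq.~\ref{vvrel} reads
$|R_{+L,L+}|(1-c)^2=|R_{L-,-L}|(1+c)^2$, so this coefficient vanishes as
well, and $R=0$. There is therefore a linear map $K$ from distributions to
Hermitian matrices with $K(F[0,0,0,R])=R$. For a physical distribution
$nG=xx^\dagger$, and so:
\beq
Y\equiv nK(F)-K\bigl(F[n^2,nx,xx^\dagger,0]\bigr)=n\,yy^\dagger .
\label{ydef}
\eeq
The matrix $Y$ is thus a quadratic polynomial in moments.

As a by-product, the untagged distribution determines all seven left-handed
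couplings uniquely, and it determines $y$ up to a phase. Ref.~\cite{dnn}
found one right-handed direction that cannot be measured at first order with
longitudinal polarization. We see that, for known beams, this phase is the
only degeneracy, continuous or discrete, at any value of the couplings.

Now let $w$ be any bounded weight whose moment $\mu=\int wF$ equals
$\re g_5^L$ to first order in $n-1$, $h$ and $y-y_0$. The optimal observable
for $\re g_5^L$ in the 28-parameter analysis \cite{dn2,dnn} satisfies this
first order condition once its standard model mean is subtracted and it is
divided by the standard model cross-section.\footnote{A change of $n$ is a
change of overall normalization combined with a rescaling of $y$, so it
imposes no further condition. If the optimal weight is unbounded, one can
truncate it and restore the finitely many first order conditions by a small
bounded correction. The resulting variance is as close to the optimal one as
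desired.} Since $\mu$ is linear in the quantities of Eq.~\ref{lift}, its
exact form is:
\beq
\mu=\Gamma(x)+n\,h^\dagger W_Lh+y^\dagger W_Ry,\qquad W_Ry_0=0 .
\label{mu}
\eeq
The Hermitian matrices $W_{L,R}$ are fixed by
$\int wF[0,0,G,R]={\rm Tr}(W_LG)+{\rm Tr}(W_RR)$. The last two terms in
Eq.~\ref{mu} are the bias. To remove it we define two polynomials in the
moments:
\begin{align}
Q&=n\mu-n\Gamma(x)-x^\dagger W_Lx,\nonumber\\
P&=n\mu-x^\dagger W_Lx-(Yy_0-y_0)^\dagger W_R(Yy_0-y_0)
-(1-y_0^\dagger Yy_0)\,Q .
\label{pdef}
\end{align}
For a physical distribution Eq.~\ref{mu} gives $Q=n\,y^\dagger W_Ry$. Using
Eq.~\ref{ydef} and $W_Ry_0=0$, we also have:
\beq
(Yy_0-y_0)^\dagger W_R(Yy_0-y_0)
=n^2|y_0^\dagger y|^2\,y^\dagger W_Ry=(y_0^\dagger Yy_0)\,Q .
\eeq
Therefore $P=n\mu-x^\dagger W_Lx-Q=n\Gamma(x)=n^2\,\re g_5^L$ for all values
of the couplings. At the standard model point $\mu$, $x$, $Q$ and $Yy_0-y_0$
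all vanish, so each term of $P$ after the first is a product of two vanishing
factors. Under an arbitrary small variation of the moments about this point,
physical or not, we then have:
\beq
\delta P=\delta\mu .
\label{grad}
\eeq

It remains to estimate $P$ from a finite sample. We use the standard device
of summing over distinct events \cite{hoeffding}, which is also used in
statistics to correct the bias of first order estimators \cite{robins}. Let
$\hat P$ be obtained from $P$ by the replacement, in each monomial:
\beq
\prod_{a=1}^m\int w_aF\;\longrightarrow\;
{1\over\lum^m}\sum_{i_1,\ldots,i_m\ {\rm distinct}}\;
\prod_{a=1}^mw_a(\Phi_{i_a}),
\label{ustat}
\eeq
where the $\Phi_i$ are the observed events and $m\le4$. For Poisson
distributed events, the mean density of ordered sets of $m$ distinct events
is $\lum^m\prod_aF(\Phi_a)$ \cite{last}. The mean of the right side of
Eq.~\ref{ustat} is thus exactly the left side.

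The same formula gives the variance. In $\hat P^2$, the terms in which the
two factors share no event have mean $P^2$, and those in which they share $l$
events are of order $\lum^{-l}$. The terms with $l=1$ add up to
$\lum^{-1}\int(\sum_aw_a\,\partial P/\partial\mu_a)^2F$, where
$\mu_a=\int w_aF$ are the real moments on which $P$ depends. At the standard
model point the sum in parentheses is $w$, by Eq.~\ref{grad}. We conclude
that:
\begin{align}
E[\hat P]&=n^2\,\re g_5^L
&&\hbox{for all couplings and all }\lum,\nonumber\\
{\rm Var}[\hat P]&={1\over\lum}\int w^2F+O(\lum^{-2})
&&\hbox{at the standard model point}.
\label{final}
\end{align}
The leading variance is that of the uncorrected observable. For the optimal
$w$ it is the Cram\'er-Rao bound of the analysis of Ref.~\cite{dnn}, in which
all couplings and the normalization are free.

If the luminosity and polarization are known, then $n=1$ and $\hat P$ is an
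unbiased estimator of $\re g_5^L$ for samples of any size. If they are not
known, its mean still vanishes if and only if $\re g_5^L=0$, and has the sign
of $\re g_5^L$. The weights are fixed in advance by linear algebra, so there
is no iteration and no choice among solutions. By inclusion and exclusion,
the sums in Eq.~\ref{ustat} reduce to products of sums over single events.

\section{Conclusions}

We have shown that a null test for $g_5^Z$ does not require right-handed
electrons. Neutrino exchange, which is the background to the forward-backward
asymmetry of Ref.~\cite{dv}, supplies two amplitudes that no three gauge
boson vertex can modify. Interference with them isolates $g_5^L$ exactly. The
weight of Eq.~\ref{obs} does this at each scattering angle, and its zero is
insensitive to the beam polarization, to the $W$ virtualities, to the parity
conserving form factors and to QCD. The statistic of Eq.~\ref{final} is
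specific to the on-shell 28-parameter model. Within that model it combines
exactness with the asymptotic precision of the optimal observables.

We have not calculated electroweak loop corrections, hard photon emission, or
diagrams with fewer than two resonant $W$'s. We expect these to give a
standard model offset, which must be subtracted here as in any other
determination of $g_5^Z$. A relative correction $\varepsilon$ to the ratio of
the two moments in Eq.~\ref{x34} is equivalent to
$g_5^L=4\varepsilon/(\beta^2\gamma^2D)$, so effects at the percent level
matter at the accuracy of Table~1. Detector resolution, and any acceptance
that depends on the decay angles, must also be corrected for.

Subject to these corrections, an unpolarized collider can test for values of
$g_5^Z$ of the size expected without a custodial $SU(2)$ symmetry, with no
assumption about the other six types of three gauge boson coupling.

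\end{document}
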